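\documentclass[a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\bq}{\mathbf q}
\newcommand{\bS}{\mathbf S}
\newcommand{\bF}{\mathbf F}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\bvarphi}{\boldsymbol\varphi}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ov}{\overline}

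\begin{document}

\title[Gases and shells below the exponent $3/2$]{Heat-conducting gases interacting with elastic shells\\ below the adiabatic exponent $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the three-dimensional Navier--Stokes--Fourier system inside an undamped nonlinear Koiter shell whose energy contains an arbitrarily small strain-gradient term. We construct weak solutions with large finite-energy data for adiabatic exponents below the Lions--Feireisl threshold $\frac32$. The range is $\gamma\geq\frac{16}{11}$ in general. It is $\gamma\geq\frac{23}{17}$, and so includes air ($\gamma=\frac75$), if the shell has rotational inertia or if the strain-gradient term is of high order. Without rotational inertia the total energy is conserved. The main step is a bound for the density in $L^q$ with $q>\frac32$ which holds up to the moving no-slip boundary. It is obtained by testing the equations with truncated Monge--Amp\`ere potentials on thin space-time boxes that follow the shell.
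\end{abstract}

\subjclass[2020]{76N10, 76N06, 74F10, 35Q30, 35J96}
\keywords{Navier--Stokes--Fourier system, Koiter shell, diatomic gas, compensated integrability}
\maketitle

\section{Introduction}

The fluid in aero-elasticity is air, and its adiabatic exponent is $\gamma=\frac75$. This value is not covered by the existence theory for compressible fluid-structure interaction in three dimensions. The reason is already visible in a rigid container. The a priori estimates place the density $\vr$ in $L^\gamma$ and the velocity $\bu$ in $L^6$. They exclude concentrations of the kinetic energy $\vr|\bu|^2$ only if $\gamma>\frac32$.

An elastic wall makes the problem harder. The force on the wall is defined through test functions which do not vanish there, and the energy balance involves the whole domain. Concentrations must therefore be excluded up to a boundary which is itself unknown and of limited regularity.

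In this paper we do so for a range of exponents below $\frac32$. The fluid is the heat-conducting gas of Breit and Schwarzacher \cite{BrSc}. The structure is their nonlinear Koiter shell, supplemented by a strain-gradient term and, optionally, by rotational inertia. Both terms are conservative and their coefficients may be arbitrarily small.

\subsection{State of the art}
For barotropic fluids in fixed domains, weak solutions were constructed by Lions \cite{Lions} for $\gamma\geq\frac95$ and by Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} for $\gamma>\frac32$. The heat-conducting theory is presented in \cite{FN}. For a long time the results below $\frac32$ required symmetry \cite{JZ} or only described the possible concentration set \cite{Hu}. Very recently Hong, Peng and Zhu \cite{HPZ} obtained existence for $\gamma>\frac43$ on the torus, and Liu and Zhang \cite{LZ} constructed weak solutions on $\R^3$ from fractional bounds on the momentum. These two papers treat barotropic fluids without a boundary. We claim no improvement in that setting.

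Incompressible fluids inside Koiter shells were studied by Lengeler and R\r u\v zi\v cka \cite{LeRu} and, for the nonlinear energy, by Muha and Schwarzacher \cite{MuSc}. The compressible theory begins with \cite{BrSc18}. Its extension \cite{BrSc} to heat-conducting fluids and nonlinear shells is our starting point. Both papers require $\gamma>\frac{12}7$. Thermoelastic structures are treated in \cite{TW,MMNRT}, and strong solutions in \cite{BrNg}. We know of no large-data existence result for a three-dimensional fluid coupled to an elastic structure with $\gamma<\frac32$.

\subsection{The model}
Let $\Omega\subset\R^3$ be a bounded domain whose boundary is the image of the flat torus $\omega=\R^2/\mathbb Z^2$ under a smooth embedding $\bvarphi$. Let $\nu$ be the outer unit normal. At time $t$ the shell is the image of $\bvarphi_\eta=\bvarphi+\eta(t,\cdot)\nu$, and it encloses the fluid domain $\Omega_{\eta(t)}$. For an interval $I$ we write $I\times\Omega_\eta=\bigcup_{t\in I}\{t\}\times\Omega_{\eta(t)}$. The Koiter energy is
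\[
K(\eta)=\int_\omega\Big(\frac{\epsilon_0}2\,\mathbb C\mathbb G(\eta):\mathbb G(\eta)+\frac{\epsilon_0^3}6\,\mathbb C\mathbb R^\sharp(\eta):\mathbb R^\sharp(\eta)\Big)\dd y .
\]
Here $\mathbb C$ is the elasticity tensor, and $\mathbb G$ and $\mathbb R^\sharp$ are the changes of metric and curvature, see \cite[Section 1.2]{BrSc}. We only use that $K\geq0$ and that the integrand is a polynomial in $(\eta,\nabla\eta,\nabla^2\eta)$ with smooth coefficients.

Fix $\alpha_1\geq0$, $\alpha_2>0$ and an integer $k\geq3$. We look for a density $\vr$, a velocity $\bu$, a temperature $\vt$ and a displacement $\eta$ such that
\begin{align}
\partial_t\vr+\Div(\vr\bu)&=0&&\text{in }I\times\Omega_\eta,\label{eq:1}\\
\partial_t(\vr\bu)+\Div(\vr\bu\otimes\bu)+\nabla p&=\Div\bS&&\text{in }I\times\Omega_\eta,\\
\partial_t(\vr s)+\Div\Big(\vr s\bu-\frac{\varkappa(\vt)}\vt\nabla\vt\Big)&=\mathscr D&&\text{in }I\times\Omega_\eta,\\
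(1-\alpha_1\Delta)\partial_t^2\eta+K'(\eta)+\alpha_2(-\Delta)^k\eta&=\nu\cdot\big((p\mathcal I-\bS)\circ\bvarphi_\eta\big)\nu_\eta&&\text{in }I\times\omega,\\
\bu\circ\bvarphi_\eta=\partial_t\eta\,\nu,\qquad(\nabla\vt\circ\bvarphi_\eta)\cdot\nu_\eta&=0&&\text{in }I\times\omega.\label{eq:5}
\end{align}
The vector $\nu_\eta=\partial_1\bvarphi_\eta\times\partial_2\bvarphi_\eta$ points outwards. The pressure is $p=\vr^\gamma+\vr\vt+\frac a3\vt^4$. The entropy $s$, the viscous stress $\bS$ and the entropy production $\mathscr D$ are specified in Section \ref{sec:const}. The initial values of $(\vr,\vr\bu,\vt,\eta,\partial_t\eta)$ are $(\vr_0,\bq_0,\vt_0,\eta_0,\eta_1)$.

The term with $\alpha_1$ is the rotational inertia. For $k=3$ the term with $\alpha_2$ is that of gradient-elastic plate theory \cite{PB}, and it also serves as a regularisation in \cite[Section 4]{BrSc}. Set
\begin{equation}\label{eq:gamma}
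\gamma_*=\begin{cases}\frac{23}{17}\approx1.353&\text{if }\alpha_1>0\text{ or }k\geq11,\\[2pt] \frac{16}{11}\approx1.455&\text{otherwise.}\end{cases}
\end{equation}
The following is a short form of our main result, Theorem \ref{thm:main}.

\begin{theorem}
Let $\gamma\geq\gamma_*$. For data of finite energy and entropy, the system \eqref{eq:1}--\eqref{eq:5} has a weak solution. It exists as long as the shell stays in a fixed tubular neighbourhood of $\partial\Omega$. Its total energy never exceeds the initial energy, and it is conserved if $\alpha_1=0$.
\end{theorem}

The assumption $\alpha_2>0$ is a real restriction. Our boundary estimate needs a H\"older continuous normal, which the Koiter energy alone does not provide. For $\alpha_2=0$ the method only gives an interior bound, and we do not obtain an existence theorem.

\subsection{Mathematical strategy}
The balances of mass and momentum say that the positive semidefinite tensor
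\begin{equation}\label{eq:A}
A=\begin{pmatrix}\vr&\vr\bu^T\\ \vr\bu&\vr\bu\otimes\bu+p\mathcal I\end{pmatrix}
\end{equation}
has space-time divergence $(0,\Div\bS)$. For inviscid gases Serre \cite{Se} paired $A$ with the Hessian of a solution of a Monge--Amp\`ere equation and gained integrability of the density. Such a Hessian is only bounded in $L^1$, so it cannot be paired with $\bS$.

We solve the Monge--Amp\`ere equation with a right-hand side that is close to a constant in $L^1$. We then cut off the spatial Hessian by an envelope of Lasry--Lions type \cite{LL}. Where the cut-off is inactive, Serre's argument applies. Where it is active, the pressure is multiplied by a large factor. Transport fields with bounded gradient are also used, for planar strong solutions, in \cite[Appendix A]{LeSo}.

This local estimate degenerates at the shell. Balancing it on Whitney cubes against a boundary layer estimate loses too much to reach $\gamma=\frac75$. However, in a layer of width $h$ the kinetic energy of the \emph{normal} motion is small, as well as the pressure. Both are of order $h^\sigma$ for some $\sigma>0$. The tangential motion need not be small. We therefore use boxes of height $h$ and width $h^{1-\sigma/2}$, on which the tangential kinetic energy is weighted by $h^\sigma$. The duration of a box is chosen by two stopping rules. The first keeps the shell out of the box, and the second balances inertia against stress.

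The result is Theorem \ref{thm:dens}, which does not depend on the constitutive laws. It gives $\vr\in L^q(I\times\Omega_\eta)$ for some $q>\frac32$. We show that this space-time bound can replace the uniform-in-time bound of the classical compactness method. The approximate solutions come from the scheme of \cite{BrSc}, with the changes described in Section \ref{sec:4}.

\subsection{Overview of the paper}
Section \ref{sec:2} contains the assumptions, some tools and the precise statement of the main theorem. Section \ref{sec:3} proves the density estimate. Section \ref{sec:4} provides approximate solutions and their energy bounds. In Section \ref{sec:5} we remove the artificial pressure.

\section{Preliminaries}\label{sec:2}

\subsection{Structural and constitutive assumptions}\label{sec:const}
The fluid is that of \cite[Section 2.1]{BrSc}. With $a,c_v>0$, its pressure, internal energy and entropy are
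\[
p=\vr^\gamma+\vr\vt+\frac a3\vt^4,\qquad e=\frac{\vr^{\gamma-1}}{\gamma-1}+c_v\vt+\frac{a\vt^4}\vr,\qquad s=\frac{4a\vt^3}{3\vr}+c_v\log\vt-\log\vr .
\]
With $\mathcal D\bu$ the symmetric gradient,
\[
\bS=\mu(\vt)\Big(\mathcal D\bu-\frac13\Div\bu\,\mathcal I\Big)+\lambda(\vt)\Div\bu\,\mathcal I,\qquad
\mathscr D=\frac{\bS:\nabla\bu}\vt+\frac{\varkappa(\vt)|\nabla\vt|^2}{\vt^2}.
\]
The coefficients belong to $C^1([0,\infty))$. The functions $\mu$ and $\lambda$ have bounded derivatives and are comparable to $1+\vt$. The function $\varkappa$ is comparable to $1+\vt^3$. For the shell we write
\[
(b,b')_\alpha=\int_\omega(bb'+\alpha_1\nabla b\cdot\nabla b')\dd y,\qquad\|b\|_\alpha^2=(b,b)_\alpha,\qquad K_\alpha(\eta)=K(\eta)+\frac{\alpha_2}2\|\nabla^k\eta\|_{L^2}^2 .
\]

\subsection{Variable domains}
Choose $L>0$ such that $(y,r)\mapsto\bvarphi(y)+r\nu(y)$ is a diffeomorphism from $\omega\times[-L,L]$ onto a set $S_L$. Denote its inverse by $(y(x),r(x))$. We always have $|\eta|\leq L/2$. On $I\times S_L$ define
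\[
d(t,x)=\eta(t,y(x))-r(x),\qquad\Sigma_h=\{0<d<h\}.
\]
Then $\Omega_{\eta(t)}=(\Omega\setminus S_L)\cup\{d(t,\cdot)>0\}$. Since $\nu\cdot\nabla d=-1$, we have $|\nabla d|\geq1$. Integration along the normal segments gives
\begin{equation}\label{eq:strip}
\int_{\{0<d(t,\cdot)<h\}}|f|\dd x\leq Ch\|f\|_{W^{1,1}(\Omega_{\eta(t)})}.
\end{equation}

Our displacements will be bounded in $C^{1,1/3}(\omega)$. Hence the Sobolev, Poincar\'e, Korn, trace and extension theorems hold on $\Omega_{\eta(t)}$ with uniform constants. Spaces such as $L^2(I;W^{1,2}(\Omega_\eta))$ are defined by integrating the norms of the time slices, and we abbreviate them as $L^2_tW^{1,2}_x$. We write $\tr_\eta\bphi=\bphi\circ\bvarphi_\eta$.

Fix $\chi_0\in C_c^\infty((-L,L);[0,1])$ with $\chi_0=1$ on $[-\frac34L,\frac34L]$, and put
\[
\mathscr Eb(t,x)=\chi_0(r(x))\,b(t,y(x))\,\nu(y(x)).
\]
This extension does not depend on $\eta$ and satisfies $\tr_\eta\mathscr Eb=b\nu$.

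\subsection{Auxiliary results}
We need the solvability of the periodic Monge--Amp\`ere equation, see \cite{Li,CaLi}.

\begin{theorem}\label{thm:MA}
Let $G$ be a constant positive definite matrix. Let $g$ be smooth, positive and periodic with respect to a lattice in $\R^n$, with mean value $1$. Then there is a smooth periodic $v$ with $G+D^2v>0$ and $\det(G+D^2v)=g\det G$.
\end{theorem}

The next lemma contains two standard compactness facts, compare \cite[Lemma 5.1]{Lions}.

\begin{lemma}\label{lem:comp}
Let $J$ be a bounded interval and $B\subset\R^3$ a ball.
\begin{enumerate}[label={\rm(\alph*)}]
\item Let $f_n$ be bounded in $L^\infty(J;L^1(B))\cap L^2(J;L^q(B))$ with $q>\frac65$. If $f_n(t)\to f(t)$ in distributions for a.e.\ $t$, then $f_n\to f$ in $L^2(J;W^{-1,2}(B))$.
\item Let $f_n\rightharpoonup f$ in $L^q(J\times B)$ with $q>1$. Let $\partial_tf_n=\Div\mathbf G_n+m_n$, where $\mathbf G_n$ and $m_n$ are bounded sequences of measures. Let $g_n$ be bounded in $L^\infty(J\times B)$ and $g_n\rightharpoonup g$ in $L^2(J;W^{1,2}(B))$. Then $f_ng_n\to fg$ in distributions.
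\end{enumerate}
\end{lemma}

\begin{proof}
(a) The embeddings $L^q\subset W^{-1,2}$ and $L^1\subset W^{-2,2}$ are compact. The second gives convergence in $L^2_tW^{-2,2}_x$ by dominated convergence. The first gives $\|\cdot\|_{W^{-1,2}}\leq\ep\|\cdot\|_{L^q}+C_\ep\|\cdot\|_{W^{-2,2}}$, and the claim follows.

(b) Let a superscript $\ep$ denote mollification in space. For fixed $\ep$ the sequence $f_n^\ep$ is locally bounded in $BV$, so it converges in $L^1_{\rm loc}$. For a test function $\psi$ we have $\int(f_n-f_n^\ep)g_n\psi=\int f_n(g_n\psi-(g_n\psi)^\ep)$. The last factor tends to zero in $L^{q'}$ as $\ep\to0$, uniformly in $n$.
\end{proof}

\subsection{Weak solutions and main theorem}
The total energy is
\[
\mathcal E(t)=\int_{\Omega_{\eta(t)}}\Big(\frac12\vr|\bu|^2+\vr e\Big)\dd x+\frac12\|\partial_t\eta\|_\alpha^2+K_\alpha(\eta),
\]
and $\mathcal E_0$ denotes the energy of the data.

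\begin{definition}\label{def:weak}
Let $I=(0,T_*)$. A weak solution of \eqref{eq:1}--\eqref{eq:5} consists of $\eta\in L^\infty_tW^{k,2}_y$ with $\|\partial_t\eta\|_\alpha\in L^\infty(I)$ and $|\eta|\leq L/2$, together with
\[
0\leq\vr\in L^\infty_tL^\gamma_x,\qquad0<\vt\in L^\infty_tL^4_x,\qquad\bu,\ \vt,\ \log\vt\in L^2_tW^{1,2}_x,\qquad\tr_\eta\bu=\partial_t\eta\,\nu .
\]
We require the following. All test functions are smooth and vanish near $t=T_*$, and all integrals converge absolutely.
\begin{enumerate}[label={\rm(O\arabic*)}]
\item\label{O1} Whenever $\tr_\eta\bphi=b\nu$,
\begin{multline*}
\int_{I\times\Omega_\eta}\big(\vr\bu\cdot\partial_t\bphi+(\vr\bu\otimes\bu+p\mathcal I-\bS):\nabla\bphi\big)
+\int_I\big((\partial_t\eta,\partial_tb)_\alpha-\langle K_\alpha'(\eta),b\rangle\big)\\
=-\int_{\Omega_{\eta_0}}\bq_0\cdot\bphi(0)-(\eta_1,b(0))_\alpha .
\end{multline*}
\item\label{O2} Let $\theta(\xi)=\xi$, or let $\theta\in C^1([0,\infty))$ with $\theta(0)=0$ and $\theta'$ compactly supported. For all $\psi$,
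\[
\int_{I\times\Omega_\eta}\big(\theta(\vr)(\partial_t\psi+\bu\cdot\nabla\psi)+(\theta(\vr)-\vr\theta'(\vr))\Div\bu\,\psi\big)=-\int_{\Omega_{\eta_0}}\theta(\vr_0)\psi(0).
\]
\item\label{O3} For all $\psi\geq0$,
\[
\int_{I\times\Omega_\eta}\Big(\vr s\,\partial_t\psi+\Big(\vr s\bu-\frac{\varkappa(\vt)}\vt\nabla\vt\Big)\cdot\nabla\psi+\mathscr D\psi\Big)\leq-\int_{\Omega_{\eta_0}}\vr_0s(\vr_0,\vt_0)\psi(0).
\]
\item\label{O4} $\mathcal E(t)\leq\mathcal E_0$ for a.e.\ $t\in I$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Let $\alpha_1\geq0$, $\alpha_2>0$, $k\geq3$, $T>0$ and $\gamma\geq\gamma_*$, with $\gamma_*$ as in \eqref{eq:gamma}. Assume that
\begin{gather*}
\eta_0\in W^{k,2}(\omega),\qquad\|\eta_0\|_{L^\infty}<L/4,\qquad\|\eta_1\|_\alpha<\infty,\\
0\leq\vr_0\in L^\gamma(\Omega_{\eta_0}),\quad\vr_0\not\equiv0,\quad0<\vt_0\in L^4(\Omega_{\eta_0}),\quad\frac{|\bq_0|^2}{\vr_0},\ \vr_0\log\vt_0\in L^1(\Omega_{\eta_0}),
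\end{gather*}
and that $\bq_0=0$ on $\{\vr_0=0\}$. Then there is a weak solution on $I=(0,T_*)$ for some $T_*\in(0,T]$. Either $T_*=T$, or $\|\eta(t)\|_{L^\infty}\to L/2$ as $t\to T_*$. Moreover, $\vr\in L^{q_0}(I\times\Omega_\eta)$ for some $q_0>\frac32$. If $\alpha_1=0$, then $\mathcal E(t)=\mathcal E_0$ for a.e.\ $t\in I$.
\end{theorem}

\begin{remark}
By \ref{O4}, we have $T_*=T$ whenever $\mathcal E_0<\inf\{K_\alpha(\zeta):\|\zeta\|_{L^\infty}=L/2\}$.
\end{remark}

\section{Estimates for the density in variable domains}\label{sec:3}

In this section $I$ is any bounded open interval and $\eta$ is given. The pressure $p$ and the stress $\bS$ are merely measurable functions. We fix $\gamma>1$ with conjugate exponent $\gamma'$, and numbers $\sigma\in(0,\frac12]$ and $M\geq1$. We assume the following.
\begin{enumerate}[label={\rm(A\arabic*)}]
\item\label{A1} $|\eta|\leq L/2$, and $\eta$ and $\nabla\eta$ have norm at most $M$ in $C^{1/3}(\ov I\times\omega)$.
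\item\label{A2} For each $h\in(0,1)$ there is a Lipschitz function $\zeta$ on $I\times\omega$ with $|\zeta-\eta|\leq h/32$, $|\nabla\zeta-\nabla\eta|\leq Mh^{1/4}$ and
\[
\min\Big\{h\|\partial_t\zeta\|_{L^{2\gamma'}(I\times\omega)}^{2\gamma'},\ h^{1/\gamma'}\|\partial_t\zeta\|_{L^2(I;L^{2\gamma'}(\omega))}^2\Big\}\leq Mh^\sigma .
\]
\item\label{A3} $\vr\geq0$, $p\geq\vr^\gamma$, and $\int_{\Omega_{\eta(t)}}(p+\vr|\bu|^2)\leq M$ for a.e.\ $t$. In the sense of distributions on $I\times\Omega_\eta$,
\[
\partial_t\vr+\Div(\vr\bu)=0,\qquad\partial_t(\vr\bu)+\Div(\vr\bu\otimes\bu)+\nabla p=\Div\bS+\bF,
\]
where $\bF$ is a measure of total variation at most $M$.
\item\label{A4} $\int_{I\times\Omega_\eta}|\bS|^{15/11}\leq M$, and $\int_{\Sigma_h}|\bS|^{15/11}\leq Mh^{7/22}$ for all $h>0$.
\end{enumerate}

\begin{theorem}\label{thm:dens}
Assume \ref{A1}--\ref{A4}. Let $I'\Subset I$ and
\[
0<\Theta<\min\Big\{\frac4{23},\ \frac{\gamma\sigma}{3+\sigma(2\gamma-1)}\Big\}.
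\]
Then
\[
\int_{I'\times\Omega_\eta}p\,\vr^\Theta\dd x\dd t\leq C,
\]
where $C$ depends only on $M,\gamma,\sigma,\Theta$, the reference geometry, an upper bound for $|I|$ and a lower bound for $\operatorname{dist}(I',\partial I)$.
\end{theorem}

Throughout the section $h$ is small in terms of these quantities, except in Lemmas \ref{lem:test}--\ref{lem:stop}, where it is arbitrary and the constants are absolute.

\subsection{The boundary layer}
Given $h$, take $\zeta$ from \ref{A2}. Let $\mathcal M$ be the Hardy--Littlewood maximal operator in time, applied to functions extended by zero. Put
\[
V(t,x)=1+(\mathcal M\partial_t\zeta)(t,y(x)).
\]
For every measurable $w$ with $0\leq w\leq1$ and every $\ep>0$ we have
\begin{equation}\label{eq:V}
\int_{\Sigma_{4h}}w\,\vr V^2\leq\ep\int_{\Sigma_{4h}}w\,p+C_\ep h^\sigma .
\end{equation}
Indeed, if the minimum in \ref{A2} is attained by the first entry, we use $\vr V^2\leq\ep p+C_\ep V^{2\gamma'}$ and the maximal theorem. Otherwise we treat the constant $1$ in this way and estimate
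\[
\int_{\Sigma_{4h}}\vr(\mathcal M\partial_t\zeta)^2\leq Ch^{1/\gamma'}\|\vr\|_{L^\infty_tL^\gamma_x}\|\mathcal M\partial_t\zeta\|^2_{L^2_tL^{2\gamma'}_y}\leq Ch^\sigma
\]
by the vector-valued maximal theorem \cite{FS}.

The next lemma uses a test function of the type employed in \cite{Ku,BrSc18}. We let it point along a regularised normal of the \emph{deformed} boundary, so that the leading convective term has a sign.

\begin{lemma}\label{lem:layer}
For every $I''\Subset I$,
\[
\int_{\Sigma_h\cap\{t\in I''\}}\big(p+\vr|\bu\cdot\nabla d|^2\big)\leq Ch^\sigma .
\]
\end{lemma}

\begin{proof}
Put $d_h=\zeta(t,y(x))-r(x)$. Let $\bn$ be the space-time mollification of $\nabla d$ at scale $h^{3/4}$. By \ref{A1} and \ref{A2},
\begin{equation}\label{eq:n}
|\bn-\nabla d|+|\nabla d_h-\nabla d|\leq Ch^{1/4},\qquad|\nabla_{t,x}\bn|\leq Ch^{-1/2},\qquad|\partial_td_h|\leq V.
\end{equation}
Choose a smooth $f$ with $0\leq f'\leq1$, $f=0$ on $(-\infty,\frac12]$, $f'=1$ on $[\frac34,\frac94]$ and $f'=0$ on $[3,\infty)$. Choose $\chi\in C_c^\infty(I;[0,1])$ with $\chi=1$ on $I''$. The field
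\[
\bphi=\chi(t)\,\chi_0(r)\,f(d_h/h)\,\bn
\]
is Lipschitz and compactly supported in $I\times\Omega_\eta$. We use it in the momentum equation.

The terms in which no derivative falls on $f$ are bounded by $Ch^{-1/2}$. By \ref{A4} and H\"older's inequality, $\int_{\Sigma_{4h}}|\bS|\leq Ch^{7/30}h^{4/15}=Ch^{1/2}$. The weight $w=\chi f'(d_h/h)$ is supported in $\Sigma_{4h}$, where $\chi_0=1$. Multiplying by $h$, we obtain
\[
\int w\,\big(p\,\bn\cdot\nabla d_h+\vr\,(\bu\cdot\bn)(\bu\cdot\nabla d_h+\partial_td_h)\big)\leq Ch^{1/2}.
\]
By \eqref{eq:n} we have $\bn\cdot\nabla d_h\geq\frac12$ and
\[
(\bu\cdot\bn)(\bu\cdot\nabla d_h+\partial_td_h)\geq\tfrac12|\bu\cdot\nabla d|^2-Ch^{1/2}|\bu|^2-CV^2 .
\]
Now \eqref{eq:V} with a small $\ep$ gives $\int w(p+\vr|\bu\cdot\nabla d|^2)\leq Ch^\sigma$. We have $w=1$ where $t\in I''$ and $h\leq d\leq2h$. The claim follows by summing over dyadic layers.
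\end{proof}

\subsection{Semiconvex test functions}
A \emph{box with parameters} $(\tau,R,h)$, where $h\leq R$, is a set $Q=J\times B$ which, after a translation and a spatial rotation, has the form
\[
J=(-\tau,\tau),\qquad B=(-R,R)^2\times(-h,h).
\]
The direction $\be$ of the last coordinate is its \emph{axis}. The sets $2Q$, $2J$ and $2B$ are the concentric dilates. We work in these coordinates and put
\[
G=\operatorname{diag}\Big(\frac{h^2}{\tau^2},\frac{h^2}{R^2},\frac{h^2}{R^2},1\Big).
\]
We write $D^2$ for the space-time Hessian and $\nabla^2$ for the spatial one. For a $4\times4$ matrix $H$, we denote its spatial $3\times3$ block by $H'$.

\begin{lemma}\label{lem:test}
Let $N\geq4$. Let $f\geq0$ be smooth and periodic with period cell $2Q$, with mean value $1$. Then there is a Lipschitz function $\psi$, compactly supported in $2Q$, with the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
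\item $D^2\psi\geq-CG$ in distributions, and $|\nabla\psi|\leq Ch$.
\item $\nabla^2\psi$ is bounded and $\int|\nabla^2\psi|^{15/4}\leq C|Q|$.
\item Let $H$ be the density of the absolutely continuous part of $G+D^2\psi$. At almost every point of $Q$ we have $H\geq0$, and
\[
\tr H'\geq N\qquad\text{or}\qquad\det H\geq N^{-11/4}f\det G .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\ep=N^{-11/4}$. Let $v$ be given by Theorem \ref{thm:MA} with $g=1-\ep+\ep f$. Define $\tilde v$ by requiring that $\frac N2|x|^2-\tilde v(t,\cdot)$ be the convex envelope on $\R^3$ of $\frac N2|x|^2-v(t,\cdot)$. Explicitly,
\[
\tilde v(t,x)=\max\Big\{\sum_{i=0}^3a_i\Big(v(t,x+\xi_i)-\frac N2|\xi_i|^2\Big):\ a_i\geq0,\ \sum a_i=1,\ \sum a_i\xi_i=0\Big\}.
\]
Thus $\tilde v$ is periodic, $\tilde v\geq v$ and $\nabla^2\tilde v\leq N\mathcal I$. For fixed $(a_i,\xi_i)$ the sum above has space-time Hessian at least $-G$. This property is preserved under suprema, so $D^2\tilde v\geq-G$.

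Consider a point at which $\tilde v$ is twice differentiable in the sense of Alexandrov. Put $H=G+D^2\tilde v\geq0$ there. If $\tilde v=v$ at this point, then $\tilde v-v$ has a minimum, and so
\begin{equation}\label{eq:alt1}
\det H\geq\det(G+D^2v)=(1-\ep+\ep f)\det G .
\end{equation}
If $\tilde v>v$, the point lies inside a spatial segment on which the convex envelope is affine. The second derivative of $\tilde v$ along this segment equals $N$, and so
\begin{equation}\label{eq:alt2}
\tr H'\geq N .
\end{equation}

Let $Z=\tr(G^{-1}H)$. Since $h\leq R$, we have $Z\geq\tr H'$. In case \eqref{eq:alt1} the inequality between the arithmetic and geometric means gives $Z\geq4(1-\ep)^{1/4}\geq4-4\ep$. In case \eqref{eq:alt2} we have $Z\geq4$. On the other hand, the mean value of $Z$ is at most $4$, because $\tilde v$ is periodic and the singular part of $D^2\tilde v$ is nonnegative. Hence the mean value of $(Z-4)_+$ is at most $4\ep$. As $\tr H'\leq\min\{Z,3N+3\}$, it follows that
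\begin{equation}\label{eq:Hq}
\int_{2Q}(\tr H')^{15/4}\leq C|Q|+CN^{11/4}\int_{2Q}(Z-4)_+\leq C|Q| .
\end{equation}

Write $(\ell_0,\dots,\ell_3)=(\tau,R,R,h)$. Periodicity and $\partial_i^2\tilde v\geq-h^2/\ell_i^2$ imply $|\partial_i\tilde v|\leq4h^2/\ell_i$. After subtracting a constant we also have $|\tilde v|\leq Ch^2$. Let $\chi\in C_c^\infty(2Q;[0,1])$ be a rescaled fixed cut-off function with $\chi=1$ on $Q$. Set $\psi=\chi\tilde v$. Then $D^2\psi-\chi D^2\tilde v$ is a function with values between $-CG$ and $CG$. This gives (a), and together with \eqref{eq:Hq} it gives (b). Part (c) follows from \eqref{eq:alt1} and \eqref{eq:alt2}.
\end{proof}

\subsection{The estimate on a box}
Fix a level $\Lambda>0$ and put
\[
\Pi(E)=\int_{E\cap\{\vr>\Lambda\}}p\dd x\dd t .
\]
To a box with parameters $(\tau,R,h)$ and axis $\be$ we associate the measure
\begin{equation}\label{eq:m}
\mathfrak m=\Big(p+\vr|\bu\cdot\be|^2+\frac{h^2}{R^2}\vr|\bu|^2+h^{-1/2}+h^{2/11}|\bS|^{15/11}\Big)\dd x\dd t+h|\bF| .
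\end{equation}
It does not depend on $\tau$.

\begin{lemma}\label{lem:box}
There is an absolute constant $C_1$ such that, for $2Q\subset I\times\Omega_\eta$ and $N\geq4$,
\begin{equation}\label{eq:box}
\min\Big\{N\,\Pi(Q),\ \frac{\Lambda}{N^{23/4}}\,\frac{h^4}{R^4}\,\frac{h^2}{\tau^2}\,|Q|\Big\}\leq C_1\Big(\mathfrak m(2Q)+\frac{h^2}{\tau^2}\int_{2Q}\vr\Big).
\end{equation}
\end{lemma}

\begin{proof}
For $\psi\in C_c^\infty(2Q)$ we test the continuity equation with $\partial_t\psi$ and the momentum equation with $\nabla\psi$. With $A$ as in \eqref{eq:A}, the sum is
\[
\int A:D^2\psi=\int\bS:\nabla^2\psi-\int\nabla\psi\cdot\dd\bF .
\]
Apply this to mollifications $\psi_n$ of the function from Lemma \ref{lem:test}. The functions $A:(D^2\psi_n+CG)$ are nonnegative. Moreover, $D^2\psi_n$ converges a.e.\ to the absolutely continuous part of $D^2\psi$. Fatou's lemma and parts (a) and (b) give
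\[
\int_QA:H\leq C\int_{2Q}A:G+C\|\bS\|_{L^{15/11}(2Q)}|Q|^{4/15}+Ch|\bF|(2Q).
\]
By Young's inequality the middle term is at most $C\int_{2Q}(h^{2/11}|\bS|^{15/11}+h^{-1/2})$. So $\int_QA:H$ is bounded by the right-hand side of \eqref{eq:box}.

Put $U=(1,\bu)$, so that $A:H=\vr\,HU\cdot U+p\tr H'$. Replacing the first basis vector by $U$ does not change determinants. Fischer's inequality therefore gives
\[
\det H\leq(HU\cdot U)\det H'\leq(HU\cdot U)(\tr H')^3 .
\]
Where $\tr H'<N$, part (c) now yields $HU\cdot U\geq N^{-23/4}f\det G$. With $E=Q\cap\{\vr>\Lambda\}$ we conclude that
\[
\int_E\min\big\{Np,\ \Lambda N^{-23/4}f\det G\big\}\leq C_1\Big(\mathfrak m(2Q)+\frac{h^2}{\tau^2}\int_{2Q}\vr\Big).
\]
The left-hand side is continuous in $f\in L^1(2Q)$. Hence the inequality holds for every integrable $f\geq0$ with mean value $1$. If $\Pi(Q)>0$, we take $f=|2Q|\,p\,\mathbf 1_E/\Pi(Q)$. Both entries of the minimum are then constant multiples of $p$, and \eqref{eq:box} follows.
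\end{proof}

We remove the second entry of the minimum by subdividing in time.

\begin{lemma}\label{lem:stop}
Let $Q=J\times B$ with $2Q\subset I\times\Omega_\eta$. Suppose that $\int_{2B}\vr(t)\dd x\leq\bar\vr\,|B|$ for a.e.\ $t\in2J$. Put $\mathfrak n=\mathfrak m+h^2\tau^{-2}\vr\dd x\dd t$. Let $j_*\geq1$ be an integer with $\mathfrak n(2Q)\leq2^{j_*}\bar\vr\,h^2\tau^{-2}|Q|$. Then
\[
\Pi(Q)\leq Cj_*\min\Big\{1,\Big(\frac{\bar\vr R^4}{\Lambda h^4}\Big)^{4/23}\Big\}\,\mathfrak n(2Q).
\]
\end{lemma}

\begin{proof}
Define $N$ by $N^{23/4}=\Lambda h^4/(4C_1\bar\vr R^4)$. Since $\Pi(Q)\leq\mathfrak n(Q)$, we may assume that $N\geq4$.

Bisect $J$ repeatedly. A box $Q'=J'\times B$ of generation $j$ has time parameter $\tau'=2^{-j}\tau$ and satisfies $2Q'\subset2Q$. Put
\[
W(Q')=\bar\vr\,\frac{h^2}{\tau'^2}|Q'|=2^jW(Q),
\]
and call $Q'$ \emph{light} if $\mathfrak n(2Q')\leq W(Q')$. All boxes of generation $j_*$ are light. So the maximal light boxes partition $Q$ up to a null set.

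Apply Lemma \ref{lem:box} to a maximal light box $Q'$. The right-hand side of \eqref{eq:box} is at most $3C_1W(Q')$, while the second entry of the minimum equals $4C_1W(Q')$. Hence the minimum is $N\Pi(Q')$. If $Q'=Q$, we get $N\Pi(Q)\leq C_1\mathfrak n(2Q)$. Otherwise the parent $Q''$ of $Q'$ is not light, and
\[
N\Pi(Q')\leq3C_1W(Q')=6C_1W(Q'')\leq6C_1\mathfrak n(2Q'').
\]
Within one generation the boxes $2Q''$ overlap at most twice. Summing over the $j_*$ generations proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dens}}
It suffices to show that $\Pi(I'\times\Omega_\eta)\leq C\Lambda^{-\Theta}$ for all $\Lambda\geq1$ and all admissible $\Theta$. Integration in $\Lambda$ then gives the theorem for every smaller exponent. Fix $I'\Subset I''\Subset I$. For small $h$ let
\[
\mathcal A_h=\{t\in I',\ h\leq d\leq2h\},\qquad R=h^{1-\sigma/2}\leq h^{3/4}.
\]

\emph{Step 1: boxes that follow the shell.} Let $z=(t,x)\in\mathcal A_h$ and $y=y(x)$. Let $\tau=\tau(z)$ be the largest of the numbers $h,h/2,h/4,\dots$ such that
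\[
|\eta(t',y)-\eta(t,y)|\leq h/4\qquad\text{for }|t'-t|\leq2\tau .
\]
By \ref{A1} we have $\tau\geq h^3/C$, so $\tau$ takes at most $C|\log h|$ values. Let $Q(z)$ be a box centred at $z$ with parameters $(\tau,cR,ch)$ and axis $\be$ parallel to $\nabla d(z)$. On $2Q(z)$ we have
\begin{equation}\label{eq:osc}
|\nabla d-\nabla d(z)|\leq Ch^{1/4}\leq Ch/R .
\end{equation}
It follows that $|d-d(z)|\leq h/4+Cch$ there. We fix $c>0$ so small that $2Q(z)\subset\Sigma_{3h}$. Since $h$ is small, $2Q(z)$ also lies in $\{t\in I''\}$.

We claim that
\begin{equation}\label{eq:speed}
h/\tau\leq CV\qquad\text{on }2Q(z).
\end{equation}
This is clear if $\tau=h$. Otherwise there is $t_1$ with $|t_1-t|\leq4\tau$ and $|\eta(t_1,y)-\eta(t,y)|>h/4$. Let $(t',x')\in2Q(z)$ and $y'=y(x')$. By \ref{A1}, replacing $y$ by $y'$ changes this increment by at most $CRh^{1/3}\leq h/8$. Replacing $\eta$ by $\zeta$ changes it by at most $h/16$. Hence
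\[
\int_{t-4\tau}^{t+4\tau}|\partial_t\zeta(\cdot,y')|\geq\frac h{16},
\]
which gives \eqref{eq:speed} at $(t',x')$.

\emph{Step 2: covering.} Consider the points of $\mathcal A_h$ with one given value of $\tau$. Their boxes are congruent. If $2Q(z)$ and $2Q(z')$ meet, then by \eqref{eq:osc} their axes form an angle of at most $Ch/R$. After translation to a common centre, each of the two boxes therefore lies in the $C_2$-fold dilate of the other, with $C_2$ independent of $h$.

Choose a maximal family $(z_i)$ for which the boxes $(1+C_2)^{-1}Q(z_i)$ are disjoint. Then the boxes $Q(z_i)$ cover the points under consideration. By a comparison of volumes, the boxes $2Q(z_i)$ have bounded overlap.

Let $\mathfrak n_i$ be the measure of Lemma \ref{lem:stop} for $Q(z_i)$. By \eqref{eq:m}, \eqref{eq:osc} and \eqref{eq:speed},
\[
\sum_i\mathfrak n_i(2Q(z_i))\leq C\!\!\int_{\Sigma_{3h}\cap\{t\in I''\}}\!\!\Big(p+\vr|\bu\cdot\nabla d|^2+h^\sigma\vr|\bu|^2+\vr V^2+h^{-1/2}+h^{2/11}|\bS|^{15/11}\Big)+Ch .
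\]
This is at most $Ch^\sigma$, by Lemma \ref{lem:layer}, \eqref{eq:V}, \ref{A3} and \ref{A4}.

\emph{Step 3: summation.} The spatial volume of a box is comparable to $h^{3-\sigma}$. By \ref{A3} and H\"older's inequality we may take $\bar\vr=Ch^{-(3-\sigma)/\gamma}$ in Lemma \ref{lem:stop}. We may also take $j_*\leq C|\log h|$, since $\mathfrak n_i(2Q(z_i))\leq C$ and $\bar\vr h^2\tau^{-2}|Q(z_i)|$ is bounded below by a power of $h$. As $\Theta<\frac4{23}$, summation over $i$ and over the values of $\tau$ gives
\[
\Pi(\mathcal A_h)\leq C|\log h|^2\,h^{\sigma-\Theta(2\sigma+(3-\sigma)/\gamma)}\,\Lambda^{-\Theta}.
\]
The exponent of $h$ is positive by the second restriction on $\Theta$. We can therefore sum over all small dyadic $h$.

The rest of $I'\times\Omega_\eta$ has a fixed positive distance from the boundary of $I\times\Omega_\eta$. We cover it by a bounded number of cubes of fixed size and apply Lemma \ref{lem:stop} to each of them. \qed

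\section{Construction of an approximate solution}\label{sec:4}

From now on the assumptions of Theorem \ref{thm:main} are in force.

\subsection{The system with artificial pressure}
Fix a large $\beta$. For $\delta\in(0,1)$ put
\begin{gather*}
p_\delta=p+\delta\vr^\beta,\qquad e_\delta=e+\frac{\delta\vr^{\beta-1}}{\beta-1},\qquad\varkappa_\delta=\varkappa+\delta(\vt^\beta+\vt^{-1}),\\
\mathscr D_\delta=\mathscr D+\frac\delta2(\vt^{\beta-2}+\vt^{-3})|\nabla\vt|^2+\delta\vt^{-3}.
\end{gather*}
Let $\mathcal E_\delta$ be the energy with $e_\delta$ in place of $e$. By truncation and mollification we choose smooth compatible data with $\vr_{0,\delta},\vt_{0,\delta}>0$ and $|\eta_{0,\delta}|<L/4$. We choose them so that they converge to the given data in the norms of Theorem \ref{thm:main}, the momentum and entropy densities converge in $L^1$, and $\mathcal E_{\delta,0}\to\mathcal E_0$.

\begin{proposition}\label{prop:approx}
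For these data there is a quadruple $(\eta_\delta,\bu_\delta,\vr_\delta,\vt_\delta)$ on an interval $(0,T_\delta)$, with the regularity of Definition \ref{def:weak} and with $\vr_\delta\in L^\infty_tL^\beta_x$. It satisfies \ref{O1}--\ref{O3} with $p_\delta,\varkappa_\delta,\mathscr D_\delta$ in place of $p,\varkappa,\mathscr D$. For a.e.\ $t$,
\begin{equation}\label{eq:Edelta}
\mathcal E_\delta(t)\leq\mathcal E_{\delta,0}+\int_0^t\int_{\Omega_{\eta_\delta}}\delta\vt_\delta^{-2},
\end{equation}
with equality if $\alpha_1=0$. Either $T_\delta=T$, or $\|\eta_\delta(t)\|_{L^\infty}\to L/2$ as $t\to T_\delta$.
\end{proposition}

\begin{proof}
For $\alpha_1=\alpha_2=0$ the corresponding statement is \cite[Theorem 5.1 and Lemma 5.2]{BrSc}. It needs no restriction on $\gamma>1$, because $\delta\vr^\beta$ controls the density. Its proof consists of a Galerkin approximation, followed by the removal of an artificial viscosity $\ep$. In that scheme the elastic energy is $K+\frac\ep2\|\nabla^3\eta\|_{L^2}^2$. We run the same scheme with the elastic energy $K_\alpha$ and the kinetic energy $\frac12\|\partial_t\eta\|_\alpha^2$, using trigonometric polynomials as the basis for the shell. The equations for density and temperature are unchanged. The shell enters at the following points.

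\emph{The Galerkin system} \cite[Section 4.1]{BrSc}. A constant positive semidefinite matrix is added to the mass matrix, and the linear part of the elastic force has different constant coefficients. This does not affect the solvability of the ordinary differential equations or the fixed point argument. Testing with the velocities gives the same energy identity, with the new shell energy.

\emph{The uniform bounds} \cite[Sections 4.2 and 5.1]{BrSc}. The energy now bounds $\|\partial_t\eta\|_\alpha$ and $\|\eta\|_{W^{k,2}}$ uniformly in both limits. These bounds contain the ones used in the fluid part of the argument, which is therefore unchanged. Coercivity of $K$ is not needed, so the construction stops only when $\|\eta\|_{L^\infty}$ reaches $L/2$. Korn's inequality holds without loss of integrability.

\emph{The two limit passages.} The new terms are linear. The displacements converge in $C_tW^{2,q}_y$ for all $q<\infty$, so $K(\eta)$ and $K'(\eta)$ converge. The velocities $\partial_t\eta$ converge strongly in $L^2$ by the first paragraph of the proof of Lemma \ref{lem:shell} below. That argument applies to $(\partial_t\eta,b)_\alpha$ for any $\alpha_1\geq0$. On the Galerkin level, the extension of $b$ used there is made small in $L^3$ by subtracting finitely many interior basis functions.

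\emph{The energy balance.} Lower semicontinuity of the shell energy gives \eqref{eq:Edelta}. For $\alpha_1=0$ we test the approximate equation and the limit equation with their own displacements, multiplied by a cut-off $\psi(t)$. On the Galerkin level this is \cite[Section 4.4]{BrSc}. In the limit $\ep\to0$ we use the extension $\mathscr E$. The extended displacements converge in $C_tC^1_x$, and their time derivatives converge in $L^2$. The momenta converge weakly in $L^2$ since $\beta$ is large, and the stresses converge weakly in $L^1$. So every term other than $\alpha_2\int\psi\|\nabla^k\eta\|_{L^2}^2$ converges to its counterpart. Hence this term converges as well, and equality holds in \eqref{eq:Edelta}.
\end{proof}

\subsection{Uniform estimates}
We take $\psi=\psi(t)$ in the entropy inequality and subtract the result from \eqref{eq:Edelta}. We use $\delta\vt^{-2}\leq\frac12\delta\vt^{-3}+C$, conservation of mass, and
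\[
\vr e_\delta-\vr s\geq\tfrac12\vr e_\delta+c\,\vr|\log\vt|-C(1+\vr).
\]
This gives, uniformly in $\delta$,
\begin{equation}\label{eq:energy}
\operatorname*{ess\,sup}_t\Big(\mathcal E_\delta(t)+\int_{\Omega_{\eta_\delta}}\vr_\delta|\log\vt_\delta|\Big)+\int_0^{T_\delta}\!\!\int_{\Omega_{\eta_\delta}}\mathscr D_\delta\leq C .
\end{equation}
The inequalities of Korn and Poincar\'e and the trace theorem now yield
\begin{equation}\label{eq:grad}
\|(\bu_\delta,\vt_\delta,\vt_\delta^{3/2},\log\vt_\delta)\|_{L^2_tW^{1,2}_x}+\|\partial_t\eta_\delta\|_{L^2_tW^{1/2,2}_y}+\|\vt_\delta\|_{L^{17/3}_{t,x}}\leq C .
\end{equation}
Here the mean value of $\log\vt_\delta$ is controlled through $\int\vr_\delta|\log\vt_\delta|$, because the total mass is bounded below and $\vr_\delta$ is bounded in $L^\infty_tL^{6/5}_x$. The last bound interpolates between $L^\infty_tL^4_x$ and $L^3_tL^9_x$.

The artificial thermal terms vanish in the limit:
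\begin{equation}\label{eq:vanish}
\delta\vt_\delta^{-2}+\delta(\vt_\delta^{\beta-1}+\vt_\delta^{-2})|\nabla\vt_\delta|\to0\qquad\text{in }L^1 .
\end{equation}
Indeed, $\delta\vt_\delta^{-3}$ is bounded in $L^1$, so $\delta\vt_\delta^{-2}$ and $\delta\vt_\delta^{-1}$ tend to zero in $L^1$. So does $\delta\vt_\delta^\beta$, because $\|\vt_\delta\|_{L^\beta}^\beta\leq\ep\|\nabla\vt_\delta^{\beta/2}\|_{L^2}^2+C_\ep$ by the bound in $L^4$. The Cauchy--Schwarz inequality and \eqref{eq:energy} give \eqref{eq:vanish}.

The inequality $\|f\|_{W^{1,\infty}(\omega)}\leq C\|f\|_{L^2}^{1/3}\|f\|_{W^{3,2}}^{2/3}$ and the embedding $W^{3,2}(\omega)\subset C^{1,1/3}(\omega)$ show that $\eta_\delta$ satisfies \ref{A1} uniformly. In particular, $T_\delta$ is bounded below. Along a subsequence, $T_\delta\to T_*>0$.

\section{Construction of a solution}\label{sec:5}

We fix $T'\in(T_*/2,T_*)$ and work on $I=(0,T')$. All bounds are independent of $T'$, so a diagonal argument gives a solution on $(0,T_*)$. The alternative for $T_*$ in Theorem \ref{thm:main} then follows from \ref{A1}. We do not relabel subsequences.

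\subsection{Higher integrability up to the shell}

\begin{proposition}\label{prop:high}
There are $\Theta>0$ and $q_0>\frac32$ such that, uniformly in $\delta$,
\[
\int_{I\times\Omega_{\eta_\delta}}\big(p_\delta\vr_\delta^\Theta+\vr_\delta^{q_0}\big)\leq C .
\]
\end{proposition}

\begin{proof}
We apply Theorem \ref{thm:dens} with the pressure $1+p_\delta$ and with the parameters $(\gamma_0,\sigma)$, where
\[
(\gamma_0,\sigma)=(\tfrac43,\tfrac12)\ \text{ if }\alpha_1>0\text{ or }k\geq11,\qquad(\gamma_0,\sigma)=(\tfrac{16}{11},\tfrac18)\ \text{ otherwise.}
\]
Since $\gamma_0\leq\gamma$, we have $1+p_\delta\geq\vr_\delta^{\gamma_0}$. The theorem allows every $\Theta<\frac4{23}$ in the first case and every $\Theta<\frac{16}{285}$ in the second. As $\frac4{23}>\frac16$ and $\frac{16}{285}>\frac1{22}$, we can achieve $q_0=\gamma_0+\Theta>\frac32$ in both cases. It remains to verify \ref{A2}--\ref{A4}.

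For \ref{A2}, let $\zeta$ be the Fourier projection of $\eta_\delta(t)$ onto frequencies below $N=Ch^{-1/(k-1)}$, with $C$ large. Then
\[
|\zeta-\eta_\delta|\lesssim N^{1-k},\qquad|\nabla\zeta-\nabla\eta_\delta|\lesssim N^{2-k}\lesssim h^{1/2}.
\]
If $\alpha_1>0$, then $\partial_t\zeta$ is bounded in $L^\infty_tW^{1,2}_y\subset L^8_{t,y}$. If $k\geq11$, the embedding $W^{3/4,2}(\omega)\subset L^8(\omega)$ gives
\[
\|\partial_t\zeta\|_{L^8_{t,y}}^8\lesssim\big(N^{3/4}\|\partial_t\eta_\delta\|_{L^\infty_tL^2_y}\big)^6\big(N^{1/4}\|\partial_t\eta_\delta\|_{L^2_tW^{1/2,2}_y}\big)^2\lesssim N^5\lesssim h^{-1/2}.
\]
This settles the first case, where $2\gamma_0'=8$. In the second case $2\gamma_0'=\frac{32}5$ and $W^{11/16,2}(\omega)\subset L^{32/5}(\omega)$. Hence
\[
h^{5/16}\|\partial_t\zeta\|^2_{L^2_tL^{32/5}_y}\lesssim h^{5/16}N^{3/8}\lesssim h^{1/8}.
\]

For \ref{A4}, note that $|\nabla\vt^{30/7}|\leq C\vt^{39/14}|\nabla\vt^{3/2}|$ and $\frac{39}7<\frac{17}3$. By \eqref{eq:grad}, $(1+\vt_\delta)^{30/7}$ is bounded in $L^1_tW^{1,1}_x$. H\"older's inequality and \eqref{eq:strip} give
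\[
\int_{\Sigma_h}|\bS_\delta|^{15/11}\leq C\Big(\int|\nabla\bu_\delta|^2\Big)^{15/22}\Big(\int_{\Sigma_h}(1+\vt_\delta)^{30/7}\Big)^{7/22}\leq Ch^{7/22}.
\]
The bound on the whole domain follows in the same way.

Condition \ref{A3} holds with $\bF=0$ by \eqref{eq:energy}. To reach the end points of $I$, we extend $\eta_\delta,\vr_\delta,p_\delta,\bS_\delta$ evenly and $\bu_\delta$ oddly across $t=0$ and $t=T'$. The continuity equation then holds on $(-T',2T')$. The momentum equation holds there with a measure $\bF$ formed by the two jumps of the momentum, and these are bounded in $L^1$. We apply Theorem \ref{thm:dens} on this interval with $I'=I$.
\end{proof}

We record the consequences. First, $p_\delta$ is equi-integrable and $\delta\vr_\delta^\beta\to0$ in $L^1$. Next, put $\bq_\delta=\vr_\delta\bu_\delta=\sqrt{\vr_\delta}\cdot\sqrt{\vr_\delta}\,\bu_\delta$. Then
\begin{equation}\label{eq:mom}
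\bq_\delta\ \text{ is bounded in }\ L^\infty_tL^{8/7}_x\cap L^3_tL^{q_1}_x,\qquad q_1=\frac{2q_0}{q_0+1}>\frac65 .
\end{equation}
Finally, for some $\ep>0$,
\begin{equation}\label{eq:equi}
\vr_\delta|\bu_\delta|^2,\qquad\vr_\delta s_\delta,\qquad\vr_\delta s_\delta\bu_\delta,\qquad\frac{\varkappa(\vt_\delta)}{\vt_\delta}\nabla\vt_\delta\qquad\text{are bounded in }L^{1+\ep}_{t,x}.
\end{equation}
For the first quantity let $\frac1q=\frac1{q_0}+\frac13<1$. Interpolation with the bound in $L^\infty_tL^1_x$ gives
\[
\int(\vr_\delta|\bu_\delta|^2)^{1+\ep}\dd x\leq C\big(\|\vr_\delta\|_{L^{q_0}}\|\bu_\delta\|_{L^6}^2\big)^{\ep q'},
\]
and the right-hand side is integrable in time for small $\ep$. The term $\bq_\delta\log\vt_\delta$ is controlled by \eqref{eq:mom} and the bound for $\log\vt_\delta$ in $L^2_tL^6_x$. The remaining terms only require \eqref{eq:energy} and \eqref{eq:grad}.

\subsection{Convergence of momentum and temperature}
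We extend $\vr_\delta$ by zero, and we extend $\bu_\delta$ to a bounded sequence in $L^2(I;W^{1,2}(\R^3))$. Then \ref{O2} holds on $I\times\R^3$. We may assume that
\[
\eta_\delta\to\eta\ \text{ in }C_tW^{2,q}_y\ \ (q<\infty),\qquad\bu_\delta\rightharpoonup\bu\ \text{ in }L^2_tW^{1,2}_x,\qquad\vr_\delta\to\vr\ \text{ in }C_w(\ov I;L^\gamma).
\]
The domains converge in $C^1$, so $\tr_\eta\bu=\partial_t\eta\,\nu$. Every compact subset of $I\times\Omega_\eta$ lies in $I\times\Omega_{\eta_\delta}$ for small $\delta$. For equi-integrable quantities it therefore suffices to identify the limits on such subsets. Weak limits are denoted by a bar.

By Lemma \ref{lem:comp}(a), $\vr_\delta\to\vr$ in $L^2_tW^{-1,2}_{\rm loc}$. So the limit of $\bq_\delta$ is $\bq=\vr\bu$. Locally in the fluid, the momentum equation gives $\bq_\delta\to\bq$ in $C_{w,t}L^{8/7}_x$. By \eqref{eq:mom} and Lemma \ref{lem:comp}(a), the convergence also holds in $L^2_tW^{-1,2}_{\rm loc}$. With \eqref{eq:equi} we obtain
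\begin{equation}\label{eq:conv}
\vr_\delta\bu_\delta\otimes\bu_\delta\rightharpoonup\vr\bu\otimes\bu\qquad\text{in }L^1(I\times\R^3).
\end{equation}

For the temperature we use the argument of \cite[Section 3.7.3]{FN}. Let $g=\arctan\vt$. By \ref{O3} and \eqref{eq:equi}, Lemma \ref{lem:comp}(b) applies to $\vr_\delta s_\delta$. It also applies to the bounded renormalisations $\theta(\vr_\delta)$, which approximate $\vr_\delta\log\vr_\delta$ in $L^1$ uniformly in $\delta$. Hence
\[
\ov{\vr s\,g}=\ov{\vr s}\;\ov g,\qquad\ov{\vr\log\vr\;g}=\ov{\vr\log\vr}\;\ov g .
\]
The sequences $\log\vt_\delta$ and $g_\delta\log\vt_\delta$ are bounded in $L^2_tW^{1,2}_x$. By the strong convergence of $\vr_\delta$ in $L^2_tW^{-1,2}_{\rm loc}$ and by monotonicity,
\[
\ov{\vr\,g\log\vt}=\vr\,\ov{g\log\vt}\geq\vr\,\ov{\log\vt}\;\ov g=\ov{\vr\log\vt}\;\ov g .
\]
The formula for $s$ now gives $\ov{\vt^3g}\leq\ov{\vt^3}\,\ov g$. Both functions of $\vt$ are strictly increasing, so the Young measure of $\vt_\delta$ is a Dirac mass. Thus $\vt_\delta\to\vt$ a.e.\ and in $L^4$. Moreover, $\vt>0$ a.e., because $\log\vt_\delta$ is bounded in $L^2$.

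\subsection{Compactness of the density}
We follow the method of \cite{Lions,Fe,FN} and give the details, since $\gamma$ lies outside its usual range. Let $\mathcal T$ be smooth and concave with $\mathcal T(\xi)=\xi$ for $\xi\leq1$ and $\mathcal T(\xi)=2$ for $\xi\geq3$. Put $T_n(\xi)=n\mathcal T(\xi/n)$ and $\mu_*=\frac23\mu+\lambda$.

\begin{lemma}\label{lem:flux}
Almost everywhere in $I\times\Omega_\eta$,
\[
\mu_*(\vt)\Big(\ov{T_n(\vr)\Div\bu}-\ov{T_n(\vr)}\Div\bu\Big)\geq\ov{\vr^\gamma T_n(\vr)}-\ov{\vr^\gamma}\;\ov{T_n(\vr)} .
\]
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(I\times\Omega_\eta)$, $b_\delta=\chi T_n(\vr_\delta)$ and $b=\chi\ov{T_n(\vr)}$. By \ref{O2},
\[
\partial_tb_\delta+\Div(b_\delta\bu_\delta)=f_\delta,\qquad\partial_tb+\Div(b\bu)=f,
\]
where $f_\delta\rightharpoonup f$ in $L^2$. Also $b_\delta(t)\rightharpoonup b(t)$ in every $L^q$ for all $t$. Hence $\bv_\delta=\nabla\Delta^{-1}(b_\delta-b)$ tends to zero boundedly and pointwise, and $\nabla\bv_\delta$ is bounded in $L^q$ for all $q\in(1,\infty)$. We test the momentum equation with $\chi\bv_\delta$. The terms containing derivatives of $\chi$ tend to zero.

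Put $\mathcal R=\nabla^2\Delta^{-1}$. The inertial terms equal
\begin{multline*}
\int\chi\bq_\delta\cdot\nabla\Delta^{-1}(f_\delta-f)+\int\bu_\delta\cdot\big(\mathcal R[b_\delta]\chi\bq_\delta-b_\delta\mathcal R[\chi\bq_\delta]\big)\\
-\int\big(\bu_\delta\cdot\mathcal R[b]\chi\bq_\delta-b\bu\cdot\mathcal R[\chi\bq_\delta]\big).
\end{multline*}
The first integral tends to zero, because $\bq_\delta$ converges strongly in $L^2_tW^{-1,2}_{\rm loc}$.

In the second integral, the bracket converges weakly for each $t$ to $\mathcal R[b]\chi\bq-b\mathcal R[\chi\bq]$. This is the div-curl lemma \cite[Lemma 3.4]{FNP}, which states that $v\mathcal R_{ij}[w]-w\mathcal R_{ij}[v]$ is weakly sequentially continuous on $L^{q}\times L^{\tilde q}$ if $1<q,\tilde q<\infty$ and $\frac1q+\frac1{\tilde q}<1$. By \eqref{eq:mom} the bracket is bounded in $L^\infty_tL^1_x\cap L^3_tL^q_x$ for some $q>\frac65$. So it converges strongly in $L^2_tW^{-1,2}_x$, by Lemma \ref{lem:comp}(a). By \eqref{eq:mom}--\eqref{eq:conv}, the third integral has the same limit as the second. Thus the inertial terms tend to zero, and
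\[
\int\chi\big(p_\delta(b_\delta-b)-\bS_\delta:\nabla\bv_\delta\big)\to0 .
\]

The matrix $\nabla\bv_\delta$ is symmetric. For a smooth compactly supported function $m$, integration by parts gives
\[
\int m\,\big(\mathcal D\bu_\delta:\nabla\bv_\delta-\Div\bu_\delta\Div\bv_\delta\big)=\int v_{\delta,j}\big(\partial_jm\Div\bu_\delta-\partial_im\,\partial_ju_{\delta,i}\big)\to0 .
\]
Since $\mu(\vt_\delta)$ converges in $L^4$, approximation shows that the left-hand side also tends to zero for $m=\chi\mu(\vt_\delta)$. Therefore
\[
\int\chi\big(p_\delta-\mu_*(\vt)\Div\bu_\delta\big)(b_\delta-b)\to0 .
\]
The parts $\frac a3\vt_\delta^4$ and $\delta\vr_\delta^\beta$ of $p_\delta$ converge strongly in $L^1$ and do not contribute. The contribution of $\vr_\delta\vt_\delta$ is nonnegative because $T_n$ is monotone. This proves the lemma.
\end{proof}

Let $\langle\cdot\rangle$ denote integration against the Young measure of $(\vr_\delta,\Div\bu_\delta)$, with variables $(\xi,\xi_1)$. Then $g=\langle\xi_1^2\rangle^{1/2}$ belongs to $L^2$. Write $\ov T_n=\ov{T_n(\vr)}$ and
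\[
o_n=\big\langle|T_n(\xi)-\ov T_n|^{\gamma+1}\big\rangle^{1/(\gamma+1)} .
\]
We have $(\xi^\gamma-\xi'^\gamma)(T_n(\xi)-T_n(\xi'))\geq|T_n(\xi)-T_n(\xi')|^{\gamma+1}$. By Jensen's inequality, the right-hand side in Lemma \ref{lem:flux} is at least $\frac12o_n^{\gamma+1}$. The left-hand side is at most $\mu_*(\vt)\,g\,o_n$. Hence
\begin{equation}\label{eq:Gamma}
o_n\leq\Gamma:=(2\mu_*(\vt)g)^{1/\gamma}\in L^2 .
\end{equation}
Here we used $\mu_*(\vt)g\in L^{34/23}$, which follows from \eqref{eq:grad}, and $\gamma\geq\frac{23}{17}$. Outside the fluid $o_n=0$, and we put $\Gamma=0$ there. Fatou's lemma also gives $\langle|\xi-\vr|\rangle\leq\Gamma$.

Next we show that $\vr$ is a renormalised solution. On $I\times\R^3$ we have
\[
\partial_t\ov T_n+\Div(\ov T_n\bu)=e_n,\qquad\ov T_n(0)=T_n(\vr_0),\qquad|e_n|\leq2ng\,\langle\mathbf 1_{\xi>n}\rangle^{1/2}.
\]
Where $\ov T_n\leq n/2$, Chebyshev's inequality and \eqref{eq:Gamma} give $\langle\mathbf 1_{\xi>n}\rangle\leq\min\{1,2\Gamma/n\}^{\gamma+1}$. At such points
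\[
|e_n|\leq4g\,\Gamma\min\{1,2\Gamma/n\}^{(\gamma-1)/2}.
\]
By dominated convergence, $\theta'(\ov T_n)e_n\to0$ in $L^1$ whenever $\theta'$ has compact support. The function $\ov T_n$ is bounded and $\bu\in L^2_tW^{1,2}_x$, so its equation can be renormalised by \cite{DL}. Letting $n\to\infty$ gives \ref{O2} for $(\vr,\bu)$.

Finally let $L_n(\xi)=\xi\int_1^\xi T_n(z)z^{-2}\dd z$, so that $\xi L_n'-L_n=T_n$. By approximation, $L_n$ is admissible in \ref{O2}. We use it for $\vr_\delta$ and for $\vr$, subtract, and let $\delta\to0$. Lemma \ref{lem:flux} gives
\[
\int_{\R^3}\big(\ov{L_n(\vr)}-L_n(\vr)\big)(t)\dd x\leq\int_0^t\int_{\R^3}\big(T_n(\vr)-\ov T_n\big)\Div\bu\dd x\dd t .
\]
The difference $T_n(\vr)-\ov T_n$ tends to zero a.e.\ and is bounded in modulus by $\langle|\xi-\vr|\rangle\leq\Gamma$. So the right-hand side tends to zero as $n\to\infty$. It follows that $\ov{\vr\log\vr}=\vr\log\vr$. By strict convexity, $\vr_\delta\to\vr$ a.e.\ along a subsequence.

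\subsection{Compactness of the shell energy}

\begin{lemma}\label{lem:shell}
Let $\alpha_1=0$. Then $\partial_t\eta_\delta\to\partial_t\eta$ in $L^2(I\times\omega)$ and $\eta_\delta\to\eta$ in $L^2(I;W^{k,2}(\omega))$.
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty((-2,2))$ with $\chi=1$ on $[-1,1]$. Let $b=b(y)$ be a trigonometric polynomial and let $\ell>0$ be small. Choose a smooth $\zeta$ with $|\zeta-\eta|\leq\ell/2$, and put $\bphi=\chi((\zeta-r)/\ell)\,\mathscr Eb$. For small $\delta$ we have $\tr_{\eta_\delta}\bphi=b\nu$. By \ref{O1}, the function
\[
t\mapsto(\partial_t\eta_\delta,b)_\alpha+\int\bq_\delta\cdot\bphi\dd x
\]
is bounded in $W^{1,1}(I)$ for fixed $\ell$. By \eqref{eq:mom}, its second term is bounded by $C\ell^{1/8}$. So every Fourier coefficient of $\partial_t\eta_\delta$ is precompact in $L^2(I)$. Together with the bound in $L^2_tW^{1/2,2}_y$, this proves the first claim.

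For the second claim, let $b_j$ and $\zeta_j$ be the Fourier projections of $\eta_\delta$ onto the frequencies in $[2^j,2^{j+1})$ and $[0,2^j)$, respectively. Since $k\geq3$,
\[
|b_j|+|\eta_\delta-\zeta_j|\leq C2^{-2j},\qquad|\nabla b_j|+\|b_j\|_{W^{2,2}}\leq C2^{-j},\qquad|\nabla\zeta_j|\leq C .
\]
Put $\ell=2^{-3j/2}$ and $\bphi_j=\chi((\zeta_j-r)/\ell)\,\mathscr Eb_j$. For large $j$ we have $\tr_{\eta_\delta}\bphi_j=b_j\nu$ and $|\nabla\bphi_j|\leq C2^{-j/2}$. The support of $\bphi_j$ meets each normal segment in a set of length at most $4\ell$. Using $W^{2/3,2}(\omega)\subset L^6(\omega)$, we find
\[
\|\partial_t\bphi_j\|_{L^6}\leq C\ell^{1/6}\big(\|\partial_tb_j\|_{L^6}+\|\partial_t\zeta_j\|_{L^6}\big)\leq C2^{-j/12}\|\partial_t\eta_\delta\|_{W^{1/2,2}} .
\]
Let $0\leq\psi\in C_c^\infty(I)$. The pair $(\psi b_j,\psi\bphi_j)$ is admissible in \ref{O1}, as one sees by mollifying $b_j$ and $\zeta_j$ in time. The stresses are bounded in $L^1$. The momentum is bounded in $L^2_tL^{6/5}_x$. Also $|\langle K'(\eta_\delta),b_j\rangle|\leq C\|b_j\|_{W^{2,2}}$. Hence
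\[
\alpha_2\int_I\psi\|\nabla^kb_j\|_{L^2}^2\dd t\leq\int_I\psi\|\partial_tb_j\|_{L^2}^2\dd t+C2^{-j/12}\leq C2^{-j/12},
\]
with $C$ independent of $\delta$ and $j$. The high frequencies of $\nabla^k\eta_\delta$ are thus uniformly small in $L^2$, locally in time. The low frequencies converge uniformly. The bound in $L^\infty_tW^{k,2}_y$ takes care of the ends of $I$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Extend all fluid quantities by zero outside $I\times\Omega_{\eta_\delta}$. By the pointwise convergence of $\vr_\delta$ and $\vt_\delta$ and by equi-integrability, $p_\delta$, $\vr_\delta e_\delta$ and $\vr_\delta s_\delta$ converge in $L^1(I\times\R^3)$ to $p$, $\vr e$ and $\vr s$. The viscous stress and the two entropy fluxes in \eqref{eq:equi} converge weakly in $L^1$ to the corresponding expressions in $(\vr,\bu,\vt)$. The bound for $\vr$ in $L^{q_0}$ follows from Proposition \ref{prop:high}. We have already proved \ref{O2}.

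For \ref{O1}, let $\tr_\eta\bphi=b\nu$ and write $\bphi=\mathscr Eb+\bphi_0$. The pair $(b,\mathscr Eb)$ is admissible for every $\delta$. We pass to the limit using \eqref{eq:conv} and the convergence of $\eta_\delta$ in $C_tW^{2,q}_y$.

The field $\bphi_0$ vanishes on the limit shell. Let $G_\ep$ be smooth and odd, with $G_\ep=0$ on $[-\ep,\ep]$, $0\leq G_\ep'\leq1$, and $G_\ep'=1$ outside $[-2\ep,2\ep]$. Apply $G_\ep$ to the components of $\bphi_0$, and extend the result by zero outside the limit domain. This field is smooth and vanishes near the shell. It is therefore admissible, with $b=0$, for small $\delta$. We let first $\delta\to0$ and then $\ep\to0$. The derivatives of the truncated field converge boundedly and a.e.\ to those of $\bphi_0$. This proves \ref{O1}.

For \ref{O3} we discard the nonnegative term $\mathscr D_\delta-\mathscr D$ and use \eqref{eq:vanish}. The function $\mathscr D$ is nonnegative, continuous in $\vt>0$ and convex in $(\nabla\bu,\nabla\vt)$. Its integral is therefore lower semicontinuous under the convergences above, and \ref{O3} follows.

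Finally we multiply \eqref{eq:Edelta} by a nonnegative function in $C_c^\infty(I)$ and integrate. The fluid energy converges by \eqref{eq:conv} and the convergence of $\vr_\delta e_\delta$. The source term vanishes by \eqref{eq:vanish}. The shell energy is lower semicontinuous, which gives \ref{O4}. If $\alpha_1=0$, then \eqref{eq:Edelta} is an equality and the shell energy converges by Lemma \ref{lem:shell}. Hence $\mathcal E(t)=\mathcal E_0$ for a.e.\ $t$. \qed

\end{document}
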